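\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\allowdisplaybreaks

\title{Refined enumeration of well-labelled trees\\ with arbitrary steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider plane trees with positive integer labels in which the label increment along every edge lies in a given finite set of steps. For the steps $\{-1,0,1\}$ and $\{-1,1\}$, these trees encode planar maps, and their generating functions are known to be algebraic. We solve the counting problem for the steps $\{-p,\ldots,p\}$ explicitly for every $p$. We then determine all weighted step sets for which the refined generating functions, which also record how often the first few labels occur, are algebraic. These are exactly the symmetric arithmetic progressions with equal weights. In all other cases, the refined generating functions are not even all D-finite.
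\end{abstract}

\section{Introduction and Preliminaries}

A restriction on the pairs of labels along the edges of a plane tree sometimes leads to unexpectedly simple counting formulas. One example is the family of $k$-plane trees of Gu, Prodinger and Wagner \cite{GPW}, where adjacent labels have sum at most $k+1$. Okoth and Wagner \cite{OW} counted these trees by the number of occurrences of each label. Gu, Prodinger and Wagner suggested that other restrictions should be investigated, and Bisi and Cunden \cite{BC} did so for restrictions given by a Young diagram.

\medskip

The best-known restriction concerns the difference of adjacent labels rather than their sum. A tree is \emph{well-labelled} in the sense of Cori and Vauquelin \cite{CV} if its labels are positive and change by at most $1$ along every edge. Those with root label $1$ and $n$ edges are in bijection with rooted planar maps, so their number is Tutte's $\frac{2\cdot 3^n}{(n+1)(n+2)}\binom{2n}{n}$. Bouttier, Di Francesco and Guitter \cite{BDG1,BDG2} found a product formula for the generating function with an arbitrary root label, both for the steps $\{-1,0,1\}$ and for $\{-1,1\}$. Bousquet-M\'elou \cite{BM} showed for the same steps that one also obtains algebraic series when the vertices with a given label are counted, and she asked why these series are so simple. Variants, including embedded binary trees, were studied by Kuba \cite{Kuba}. Determinantal formulas are known for maps with larger faces \cite{BDG1}, but the trees that encode those maps obey rules of a different kind. To our knowledge, no step set with steps in both directions other than the two above (and their multiples) has been solved.

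\medskip

In this paper we decide, for every finite step set, whether the refined counting problem has an algebraic solution. Let $\cS$ be a finite set of integers with greatest common divisor $1$, smallest element $-q<0$ and largest element $p>0$. Give every step $s\in\cS$ a real weight $w_s>0$, and put
$$S(X)=\sum_{s\in\cS}w_sX^s,\qquad N=S(1).$$
An \emph{$\cS$-tree} is a plane tree with integer labels in which the label of every non-root vertex minus the label of its parent lies in $\cS$. Its weight $w(T)$ is the product of the weights of these steps. We call it \emph{well-labelled} if all labels are positive. Let $|T|$ be the number of vertices of $T$, and let $\ell_i(T)$ be the number of vertices labelled $i$. For fixed $k$, we define
$$P_h=\sum_T w(T)\,z^{|T|}\prod_{i=1}^k x_i^{\ell_i(T)},$$
summed over all well-labelled $\cS$-trees with root label $h$. The same sum over all $\cS$-trees with root label $h$ is denoted by $\overline P_h$. Recall that a series is \emph{D-finite} if it satisfies, in each variable, a nontrivial linear differential equation with polynomial coefficients.

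\begin{thm}\label{thm:class}
Let $k\geq q$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $P_h$ is algebraic over $\CC(z,x_1,\ldots,x_k)$ for every $h\geq1$.
\item[(ii)] $P_h$ is D-finite for every $h\geq 1$.
\item[(iii)] All weights are equal, and either $\cS=\{-p,-p+1,\ldots,p\}$, or $p$ is odd and $\cS=\{-p,-p+2,\ldots,p\}$.
\end{enumerate}
The same equivalence holds for the series $\overline P_h$ $(h\in\ZZ)$.
\end{thm}

Thus the two classical examples are the first members of two infinite families, and there are no further examples. Setting $x_1=\cdots=x_k=1$ shows that the generating functions by size alone are algebraic in case (iii). The converse does use the variables $x_i$: we do not prove that the series in $z$ alone are transcendental for all other step sets.

\medskip

For the first of the two families, the solution is explicit.

\begin{thm}\label{thm:explicit}
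Let $W_h(z)$ count, by edges, the plane trees with positive labels and root label $h$ in which adjacent labels differ by at most $p$. Put $N=2p+1$, and define the power series $u$ by $u=z(1+Nu)^2$. Let $X_1,\ldots,X_p$ be the solutions of $u(X^{-p}+\cdots+X^p)=1$ that tend to $0$ with $z$, and set
$$\tau_h=\det\Big((1-uX_i^p)^{n}\big(X_i^{n}-X_i^{h+p-1}\big)\Big)_{1\leq i\leq p,\ 0\leq n<p}.$$
Then, for every $h\geq1$,
$$W_h=(1+Nu)\,\frac{\tau_h\,\tau_{h+2p+1}}{\tau_{h+p}\,\tau_{h+p+1}},$$
and this is a rational function of $u$. For $h\leq p+1$, we have
$$W_h=(1+Nu)\,[t^{h-1}]\frac{\big(1-u-(1+u)t\big)(1-u-t)^{p-h}}{\big(1-(1+u)t\big)^{p-h+2}}.$$
In particular, $W_1=(1+Nu)(1-u)^p$.
\end{thm}

For $p=1$, we get $\tau_h=1-X_1^h$ and recover the formula of \cite{BDG1}. In the first new case, $p=2$, we obtain
\begin{align*}
W_1&=(1+5u)(1-u)^2=1+3z+21z^2+200z^3+2250z^4+\cdots,\\
W_2&=(1+5u)(1+u)(1-2u)=1+4z+33z^2+\cdots.
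\end{align*}

Section~\ref{sec:equal} contains the proof of Theorem~\ref{thm:explicit} and of the implication (iii)$\Rightarrow$(i). Its starting point is a step in the work of Okoth and Wagner, who subtract the equations for two consecutive root labels. For the steps $\{-p,\ldots,p\}$ and $x_i=1$, the same subtraction gives
$$P_{h+p+1}-P_{h-p}=\frac{z}{P_h}-\frac{z}{P_{h+1}}.$$
This is a travelling wave reduction of Hirota's discrete KdV equation \cite{Hirota}. Such reductions are known to be integrable, see Hone and Kouloukas \cite{HK}. We construct the solutions that we need by the interpolation method of soliton theory, as in \cite{Date}.

\medskip

The converse is proven in Section~\ref{sec:other}. A Galois argument shows that algebraicity forces a certain functional equation in one variable to have a rational solution. An infinite product built from this solution must then be a monomial, and this determines all moments of the steps from the second and the fourth. The argument is in the spirit of Ushiki's theorem \cite{Ushiki} on the absence of saddle connections, and it uses a formal expansion of the kind familiar from the splitting of separatrices \cite{Gel}. No results from these two papers are needed.

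\medskip

We will use the following standard facts, see \cite{Lafon}. Over a field of characteristic $0$, algebraic power series are closed under differentiation and under substitution of algebraic series without constant term. Moreover, the implicit function theorem, applied to algebraic equations, has algebraic solutions.

Decomposing a tree at its root gives
\begin{equation}\label{eq:main}
P_h=\frac{x_hz}{1-\sum_{s}w_sP_{h+s}}\qquad(h\geq1),
\end{equation}
where $P_h=0$ for $h\leq0$ and $x_h=1$ for $h\notin[k]=\{1,\ldots,k\}$. The series $\overline P_h$ satisfy the same equation for all $h\in\ZZ$. Let $B_j(z;y_{1-q},\ldots,y_0)$ be the unique power series with
$$B_j=\frac{z}{1-\sum_s w_sB_{j+s}}\quad(j\geq1),\qquad B_j=y_j\quad(1-q\leq j\leq0).$$
Define $u$ by $u=z(1+Nu)^2$. Then $P=u/(1+Nu)$ satisfies $P=z/(1-NP)$. Since $B_j$ is divisible by $z$ for $j \geq 1$, the series
$$\Phi_j(\eta_{1-q},\ldots,\eta_0)=P^{-1}B_j\big(z;P(1+\eta_{1-q}),\ldots,P(1+\eta_0)\big)$$
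lie in $\RR[[u,\eta]]$. They equal $1$ at $\eta=0$, and $f_j=\Phi_j$ solves
\begin{equation}\label{eq:norm}
\frac1{f_j}+u\sum_s w_sf_{j+s}=1+Nu
\end{equation}
for all $j\geq1$.

\begin{lem}\label{lem:reduce}
Let $k\geq q$. If all $P_h$, or all $\overline P_h$, are algebraic, then so are all $\Phi_j$. Conversely, if all $\Phi_j$ are algebraic, then so are all $P_h$, and so are all $\overline P_h$ provided that $S(X)=S(1/X)$.
\end{lem}

\begin{proof}
The substitution that defines $\Phi_j$ is algebraic and injective on power series, so $\Phi_j$ is algebraic if and only if $B_j$ is. Regard $P_h$ as a series in $z$ and $\xi_i=x_iz$ ($i\in[k]$). By uniqueness,
\begin{equation}\label{eq:tail}
P_{k+j}=B_j(z;P_{k-q+1},\ldots,P_k)\qquad(j\geq1).
\end{equation}
The linear part of $P_i$ is $\xi_i$ for $i\in[k]$. If the $P_h$ are algebraic, then the substitution $(z,\xi)\mapsto(z,P_1,\ldots,P_k)$ therefore has an algebraic inverse, and \eqref{eq:tail} shows that $B_j$ is algebraic. Conversely, if the $B_j$ are algebraic, insert \eqref{eq:tail} into the first $k$ equations \eqref{eq:main} and apply the implicit function theorem. The argument for $\overline P_h$ is the same. In its second half, one also uses the mirror image $\overline P_{1-j}=B_j(z;\overline P_q,\ldots,\overline P_1)$ of \eqref{eq:tail}, which holds for symmetric weights.
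\end{proof}

Let $\KK$ be the field of Puiseux series in $u$, with its usual absolute value, for which $|u|<1$. Let $K$ be the algebraic closure of $\CC(u)$ in $\KK$. The equation $uS(X)=1$ is irreducible over $\CC(u)$ and has $p+q$ distinct roots in $K$. Of these, $q$ are \emph{small} ($|X|<1$), and the other $p$ satisfy $|X|>1$.

\begin{lem}\label{lem:unique}
Let $f_j$ $(j\geq1-q)$ be power series over $\KK$ in finitely many variables, with constant term $1$, that satisfy \eqref{eq:norm} for $j\geq1$. Suppose that the coefficient of each monomial in $f_j$ stays bounded as $j\to\infty$. Then $f_j=\Phi_j(f_{1-q}-1,\ldots,f_0-1)$ for all $j$.
\end{lem}

\begin{proof}
The right side has the same properties, and the two sides agree for $j\leq0$. Otherwise, take a monomial of least degree at which they differ for some $j$, and let $d_j$ be the difference of its coefficients. By \eqref{eq:norm}, $d_j=u\sum_sw_sd_{j+s}$ for $j\geq1$. Hence $\sup|d_j|\leq|u|\sup|d_j|<\infty$, so all $d_j$ vanish, a contradiction.
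\end{proof}

\section{Equally spaced steps}\label{sec:equal}

In this section, $\cS=\{-p,-p+d,\ldots,p\}$, where $d=1$, or $d=2$ and $p$ is odd. After rescaling $z$, we may assume that all weights are $1$. Put
$$m=p+d,\qquad a=\frac{1+u}2,\qquad b=\frac{1-u}2.$$
The small roots $X_1,\ldots,X_p$ satisfy $u(1-X_i^{p+m})=X_i^p-X_i^m$. This says that we can define
$$\kappa_i=a\,\frac{1-X_i^p}{1+X_i^p}=b\,\frac{1-X_i^m}{1+X_i^m},\qquad\text{so that}\qquad X_i^p=\frac{a-\kappa_i}{a+\kappa_i},\quad X_i^m=\frac{b-\kappa_i}{b+\kappa_i}.$$
The $\kappa_i$ are distinct, since $p$ and $m$ are coprime.

Let $c_1,\ldots,c_p$ be variables. For a polynomial $Q(\kappa)$ and $j\in\ZZ$, write
$$\lambda_{i,j}(Q)=Q(\kappa_i)-c_iX_i^jQ(-\kappa_i).$$
We say that $Q$ has \emph{type $j$} if $\lambda_{i,j}(Q)=0$ for all $i$. The determinant
$$D_j=\det\big(\lambda_{i,j}(\kappa^n)\big)_{1\leq i\leq p,\ 0\leq n<p}$$
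is nonzero, as it is a Vandermonde determinant for $c=0$. So the polynomials of type $j$ and degree at most $p$ are the scalar multiples of a single polynomial $Q_j=\kappa^p+e_j\kappa^{p-1}+\cdots$.

\begin{pro}\label{pro:soliton}
The rational functions
\begin{equation}\label{eq:soliton}
f_h=\frac{D_{h-m}D_{h+p}}{D_{h-d}D_h}
\end{equation}
satisfy \eqref{eq:norm} for all $h\in\ZZ$. Moreover,
\begin{equation}\label{eq:lax1}
(\kappa+a)Q_{h-d}-(\kappa+b)Q_h=uf_hQ_{h-m}.
\end{equation}
\end{pro}

\begin{proof}
The formula for $X_i^p$ gives
\begin{equation}\label{eq:shift}
\lambda_{i,j}\big((\kappa+a)Q\big)=(\kappa_i+a)\lambda_{i,j+p}(Q),\qquad
\lambda_{i,j+p}\big((\kappa-a)Q\big)=(\kappa_i-a)\lambda_{i,j}(Q).
\end{equation}
The same relations hold with $b,m$ in place of $a,p$. Let us define $f_h$ by $uf_h=u+e_{h-d}-e_h$ for now. The left side of \eqref{eq:lax1} has type $h-m$ and degree at most $p$, and its coefficient of $\kappa^p$ is $uf_h$. This proves \eqref{eq:lax1}. In the same way,
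$$(\kappa-b)Q_{h-d}-(\kappa-a)Q_h=uf_hQ_{h+p}.$$
Subtract this from \eqref{eq:lax1} and compare the coefficients of $\kappa^{p-1}$. Since $a+b=1$, we get $uf_h-u=uf_h(e_{h-m}-e_{h+p})$, that is, $1/f_h=1-e_{h-m}+e_{h+p}$. On the other hand, the sum over the steps telescopes:
$$u\sum_{s\in\cS}f_{h+s}=Nu+e_{h-m}-e_{h+p}.$$
Adding the last two equations gives \eqref{eq:norm}.

It remains to prove \eqref{eq:soliton}. Consider the determinant of the functionals $\lambda_{1,j},\ldots,\lambda_{p,j}$ and evaluation at $-a$, acting on polynomials of degree at most $p$. Compute it in the basis $1,\kappa,\ldots,\kappa^{p-1},Q_j$, and again in the basis $1,(\kappa+a),\ldots,(\kappa+a)\kappa^{p-1}$. By \eqref{eq:shift}, this gives
$$D_jQ_j(-a)=(-1)^pD_{j+p}\prod_i(\kappa_i+a).$$
Setting $\kappa=-a$ in \eqref{eq:lax1} yields $f_h=Q_h(-a)/Q_{h-m}(-a)$, and \eqref{eq:soliton} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}, {\rm (iii)$\Rightarrow$(i)}]
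Expand \eqref{eq:soliton} in powers of $c$. By Lagrange interpolation, $D_j$ is proportional to $1-\sum_i\gamma_iX_i^jc_i+O(c^2)$, where $\gamma_i=\prod_{l\neq i}\frac{\kappa_l+\kappa_i}{\kappa_l-\kappa_i}$. We have $\gamma_i\neq0$, because all $\kappa_i$ have constant term $\frac12$. Thus
$$f_h=1-\sum_{i=1}^p\gamma_i(1-X_i^p)(1-X_i^m)X_i^{h-m}c_i+O(c^2).$$
By the Vandermonde determinant, the map $c\mapsto(f_{1-p}-1,\ldots,f_0-1)$ has an invertible linear part, so it has an algebraic inverse over $K$. Each coefficient of $f_h$ is a fixed polynomial in $X_1^h,\ldots,X_p^h$, and is therefore bounded as $h\to\infty$. Lemma~\ref{lem:unique} shows that $\Phi_h$ is the composition of the rational function $f_h$ with this inverse. So $\Phi_h$ is algebraic, and Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $d=1$, and specialise $c_i=X_i^{p(p+1)}$. We compute $D_j$ in the basis $(a-\kappa)^{p-1-n}(b-\kappa)^n$, $0\leq n<p$. Since $(b+\kappa_i)/(a+\kappa_i)=(1-uX_i^p)/(2a)$, the functional $\lambda_{i,j}$ maps the $n$-th basis element to
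$$(a+\kappa_i)^{p-1}X_i^{p(p-1)}(2a)^{-n}\cdot(1-uX_i^p)^n\big(X_i^n-X_i^{j+2p}\big).$$
Thus $D_j$ equals $\tau_{j+p+1}$ up to a nonzero factor that does not depend on $j$.

For $1-p\leq h\leq0$, one column of $\tau_h$ vanishes, so $\tau_h=0$. The leading terms of the $X_i$ are the $p$ distinct $p$-th roots of $u$. For $h\geq1$, the determinant $\tau_h$ therefore has the same leading term as the Vandermonde determinant of the $X_i$. It follows that
$$f_h=\frac{\tau_h\tau_{h+2p+1}}{\tau_{h+p}\tau_{h+p+1}}$$
is defined for $h\geq1-p$, vanishes for $h\leq0$, and satisfies $|f_h|=1$ and \eqref{eq:norm} for $h\geq1$. By \eqref{eq:main}, the sequence $g_h=W_h/(1+Nu)$, extended by $0$ for $h\leq0$, has the same properties. Now
$$f_h-g_h=uf_hg_h\sum_s(f_{h+s}-g_{h+s})\qquad(h\geq1),$$
so $\sup|f_h-g_h|\leq|u|\sup|f_h-g_h|$ and $f_h=g_h$. This is the first formula.

After our specialisation, $Q_j$ is still defined for $j\geq-p$, and the constant polynomial $1$ has type $-p(p+1)$. So \eqref{eq:shift} shows that
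$$Q_j=(\kappa-a)^{-j}(\kappa-b)^{p+j}\qquad(-p\leq j\leq0).$$
We introduce the new variable $t=(\kappa+b)/(\kappa+a)$. Then
$$\kappa+a=\frac{u}{1-t},\qquad \varphi:=\frac{\kappa-b}{\kappa-a}=\frac{1-u-t}{1-(1+u)t}.$$
Multiply \eqref{eq:lax1} by $t^{h-1}(\kappa+a)^{-1}(\kappa-a)^{-p}$, and sum over $1\leq h\leq p+1$. The left side telescopes, and we find that
$$\varphi^p+O(t^{p+1})=(1-t)\sum_{h=1}^{p+1}f_h\,(t\varphi)^{h-1}.$$
By the Lagrange--B\"urmann formula, $f_h=[t^{h-1}]\,\varphi^{p-h}(t\varphi)'/(1-t)$. Since
$$(t\varphi)'=\frac{(1-t)\big(1-u-(1+u)t\big)}{\big(1-(1+u)t\big)^2},$$
this is the second formula. Finally, \eqref{eq:norm} expresses $f_{h+p}$ rationally in terms of $u$ and the preceding terms. So every $W_h$ is a rational function of $u$.
\end{proof}

We end the section with two consequences. The first one extends Tutte's formula.

\begin{cor}
The number of plane trees with $n$ edges, positive labels and root label $1$ in which adjacent labels differ by at most $p$ is
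$$\sum_{i=0}^{\min(p,n)}(-1)^i\,\frac{2i+1}{2n+1}\binom pi\binom{2n+1}{n-i}(2p+1)^{n-i}.$$
\end{cor}

\begin{proof}
Expand $(1-u)^p$, and note that $(1+Nu)u^i=z^iC(Nz)^{2i+1}$, where $C$ is the Catalan series. Then use $[z^{n-i}]C(z)^{2i+1}=\frac{2i+1}{2n+1}\binom{2n+1}{n-i}$.
\end{proof}

\begin{cor}
Consider a branching random walk started at $0$ in which each particle has $i$ children with probability $2^{-i-1}$, and in which all steps are independent. If the steps are uniform on $\{-p,\ldots,p\}$, then the probability that no particle ever has a negative position is $\big(\frac{2p}{2p+1}\big)^p$. If the steps are uniform on the interval $[-1,1]$, this probability is $e^{-1/2}$.
\end{cor}

\begin{proof}
A given labelled tree with $n$ edges has probability $\frac12(4N)^{-n}$. So the first probability is $\frac12W_1(1/(4N))$, and $u=1/N$ at this point. For the second statement, multiply each step by $p+\frac12$ and round it to the nearest integer. Almost surely, the tree is finite and only its root has position $0$. We can therefore let $p\to\infty$.
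\end{proof}

\section{Arbitrary steps}\label{sec:other}

We return to general steps and weights. After rescaling $z$, we may assume that $N=1$. Algebraic series are D-finite, so (i) implies (ii). For the reverse implication, we use a theorem of Harris and Sibuya \cite{HS}, see also \cite{Singer}: if both $y$ and $1/y$ satisfy nontrivial homogeneous linear differential equations over a differential field of characteristic $0$, then $y'/y$ is algebraic over that field.

\begin{pro}\label{pro:dfinite}
If all $P_h$ are D-finite, then they are all algebraic. The same holds for the $\overline P_h$.
\end{pro}

\begin{proof}
The series converge on a small polydisc around $(z_0,1,\ldots,1)$ for some $z_0>0$. Let $E$ be the field of meromorphic functions on this polydisc that are algebraic over $\CC(z,x_1,\ldots,x_k)$. By \eqref{eq:main}, $1/P_h$ is D-finite as well. So all logarithmic partial derivatives of $P_h$ lie in $E$.

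Call two functions with this property \emph{similar} if their quotient lies in $E$. Pairwise dissimilar functions are linearly independent over $E$. Indeed, if we divide a shortest relation by one of its terms and differentiate, we obtain a shorter relation, unless all quotients of the terms are constant. Now group the nonzero terms of
$$1=\frac{x_hz}{P_h}+\sum_sw_sP_{h+s}$$
by similarity. Every group that is not similar to $1$ must have sum zero. But all terms are positive at the centre of the polydisc, so there is no such group. Hence $P_h\in E$. The proof for $\overline P_h$ is identical.
\end{proof}

It remains to show that (i) implies (iii). In view of Lemma~\ref{lem:reduce}, \emph{we assume from now on that all $\Phi_j$ are algebraic}. Their coefficients with respect to $\eta$ then lie in $K$.

Let $X$ be a variable, and consider the equation
\begin{equation}\label{eq:wave}
\frac{S(X)}{f(\zeta)}+\sum_sw_sf(X^s\zeta)=S(X)+1
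\end{equation}
for a power series $f$ with constant term $1$. The coefficient of $\zeta^n$ expresses $(S(X^n)-S(X))[\zeta^n]f$ in terms of earlier coefficients, and $S(X^n)\neq S(X)$ for $n\geq2$. So there is a unique solution $f=1+\zeta+\cdots\in\RR(X)[[\zeta]]$, and every other solution has the form $f(c\zeta)$.

\begin{pro}\label{pro:rational}
The series $f$ is a rational function of $\zeta$.
\end{pro}

\begin{proof}
We identify $X$ with a root of $uS(X)=1$ in $K$; every such root is transcendental over $\CC$. Let $\sigma$ range over the automorphisms of $K$ over $\CC(u)$. We first prove the following claim.
\begin{quote}
If $Y$ is a root such that $\sigma Y$ is small whenever $\sigma X$ is small, then $Y=X$.
\end{quote}
The Galois group permutes the roots transitively, so each root is made small by the same proportion of its elements. Hence $\sigma Y$ is small if and only if $\sigma X$ is. Since $S(X)=S(Y)=1/u$, the functions $X$ and $Y$ thus have the same order at every place of $\CC(X,Y)$ above $u=0$. They have no other zeros or poles. So $Y=\varepsilon X$ for a constant $\varepsilon$. From $S(\varepsilon X)=S(X)$, we get $\varepsilon^s=1$ for all $s\in\cS$, and so $\varepsilon=1$. This proves the claim.

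For a root $Y$, let $f_Y$ be the series $f$ with $X$ replaced by $Y$, and define the formal curve
$$\eta^Y(\zeta)=\big(f_Y(Y^j\zeta)-1\big)_{1-q\leq j\leq p}.$$
Its tangent vector is $v_Y=(Y^j)_{1-q\leq j\leq p}$, and the $p+q$ vectors $v_Y$ form a basis of $K^{p+q}$. The sequence $f_Y(Y^j\zeta)$ solves \eqref{eq:norm}, and Lemma~\ref{lem:unique} applies to it if $Y$ is small. Applying $\sigma^{-1}$ to all coefficients, we see that $\eta^Y$ satisfies the $p$ algebraic equations
\begin{equation}\label{eq:conj}
1+\eta_j=(\sigma^{-1}\Phi_j)(\eta_{1-q},\ldots,\eta_0)\qquad(1\leq j\leq p)
\end{equation}
whenever $\sigma Y$ is small. The kernel of the linear part of \eqref{eq:conj} has dimension $q$, so it is spanned by the $v_Y$ for which $\sigma Y$ is small.

Now take the equations \eqref{eq:conj} for all $\sigma$ for which $\sigma X$ is small. They are all satisfied by $\eta^X$, and by the claim, the common kernel of their linear parts is $Kv_X$. Choose $p+q-1$ of them with independent linear parts. The implicit function theorem shows that all coordinates of $\eta^X$ are algebraic over $K(f(\zeta))$.

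By \eqref{eq:wave}, these coordinates generate the field $E=K(f(X^j\zeta):j\in\ZZ)$. So $E$ is the function field of a curve. The substitution $\zeta\mapsto X\zeta$ is an automorphism of $E$ that fixes the point $\zeta=0$. It has multiplier $X$ there, because $f-1$ is a local parameter. In particular, its order is infinite. On a curve of positive genus, only finitely many automorphisms fix a given point. So the genus is $0$, and our automorphism is a M\"obius transformation with multiplier $X\neq1$. Hence $E=K(g)$ for some $g=\zeta+O(\zeta^2)$ with $g(X\zeta)=Xg(\zeta)$. This forces $g=\zeta$.
\end{proof}

\begin{cor}\label{cor:sym}
We have $f(\infty)=1$ and $S(X)=S(1/X)$.
\end{cor}

\begin{proof}
If $f$ had a zero or a pole at $\infty$, the left side of \eqref{eq:wave} would have a pole there. So $f=c+c'\zeta^{-n}+\cdots$ at $\infty$, with $c,c'\neq0$ and $n\geq1$. Comparing coefficients in \eqref{eq:wave} gives $c\in\{1,S(X)\}$ and $c^2S(X^{-n})=S(X)$. Since $S$ is not a monomial, $c=S(X)$ is impossible. Thus $c=1$ and $S(X^{-n})=S(X)$, which implies $n=1$.
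\end{proof}

\begin{pro}\label{pro:monomial}
There is a function $r\in\RR(X)(\zeta)$ with $r(0)=1$ and $f(\zeta)=r(X\zeta)/r(\zeta)$. Its value at $\zeta=\infty$ is a monomial $CX^\nu$, where $C\neq0$ and $\nu\in\ZZ$.
\end{pro}

\begin{proof}
Write $f$ as a reduced fraction whose numerator and denominator have constant term $1$. We now let $X$ be a complex number with $0<|X|<1$. We exclude the finitely many values for which a coefficient of this fraction is infinite, or its leading coefficients vanish, or $S(X)(S(X)+1)=0$. Put $f_j=f(X^j\zeta)$. Since $f(0)=f(\infty)=1$, the expressions
$$\Pi=\prod_{j\in\ZZ}f_j\qquad\text{and}\qquad\Lambda=\sum_{j\in\ZZ}(f_j-1)$$
converge geometrically and are meromorphic in $X$ and $\zeta\neq0$.

\medskip
\emph{Step 1: a differential identity.} Write $S=S(X)$, and let $\partial$ be the derivative with respect to $X$ or $\zeta$. The symmetry of the weights and \eqref{eq:wave} give
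$$\sum_{j,s}w_sf_{j+s}\,\partial f_j=\frac12\,\partial\sum_j\Big(f_j\sum_sw_sf_{j+s}-1\Big)=\frac12\,\partial\big((S+1)\Lambda\big).$$
So if we multiply \eqref{eq:wave}, taken at $X^j\zeta$, by $\partial f_j$ and sum over $j$, we obtain
\begin{equation}\label{eq:action}
2S\,\frac{\partial\Pi}{\Pi}=(S+1)\,\partial\Lambda-\Lambda\,\partial S.
\end{equation}
For the derivative with respect to $\zeta$, the right side has no residues. So $\Pi$ has no zeros or poles in $\zeta\neq0$. As it is invariant under $\zeta\mapsto X\zeta$, it does not depend on $\zeta$. By \eqref{eq:action}, neither does $\Lambda$.

\medskip
\emph{Step 2: the function $r$.} By Step 1, every orbit $X^{\ZZ}\zeta$ contains as many zeros of $f$ as poles. Thus
\begin{equation}\label{eq:factor}
f(\zeta)=\prod_i\frac{1-\rho_i\zeta}{1-X^{m_i}\rho_i\zeta}
\end{equation}
with integers $m_i$, and $\sum_i m_i=0$ because $f(\infty)=1$. Take $X$ transcendental over the field generated by the weights. Then \eqref{eq:factor} is an identity between algebraic functions of $X$. It therefore holds, with the same $m_i$, for all values of $X$ under consideration.

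Each factor of \eqref{eq:factor} has the form $r_i(X\zeta)/r_i(\zeta)$ with $r_i$ rational in $\zeta$ and $r_i(0)=1$. So $f$ has the form $r(X\zeta)/r(\zeta)$. This equation determines the power series $r$ uniquely, which shows that $r\in\RR(X)(\zeta)$. Since $f(\infty)=1$, the value $r(\infty)$ is finite and nonzero. The product $\Pi$ telescopes to $1/r(\infty)\in\RR(X)$.

By Corollary~\ref{cor:sym}, $f$ is invariant under $X\mapsto1/X$. By uniqueness, this substitution turns $r(\zeta)$ into $1/r(X\zeta)$. Hence $\Pi(1/X)=1/\Pi(X)$. As $\Pi$ has real coefficients, it cannot have a zero or a pole on the unit circle. It only remains to exclude a zero or a pole at a point $X_0$ with $0<|X_0|<1$.

\medskip
\emph{Step 3: the limit $X\to X_0$.} Put $L=\log(1/|X-X_0|)$. The $\rho_i$ are nonzero algebraic functions, so $\log|\rho_i|=O(L)$. Only boundedly many pairs $(i,j)$ satisfy $\frac12\leq|X^j\rho_i|\leq2$. We can therefore choose $\zeta=\zeta(X)$ on the unit circle such that all $|1-X^j\rho_i\zeta|$ exceed a fixed positive constant. By \eqref{eq:factor}, the $f_j$ and $1/f_j$ are then uniformly bounded, and $f_j-1$ decays geometrically outside a range of $O(L)$ indices. Consequently,
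\begin{equation}\label{eq:bounds}
\Lambda=O(L),\qquad\log|\Pi|=O\Big(1+L\sup_j|f_j-1|\Big).
\end{equation}
The first estimate shows that the singularity of $\Lambda$ at $X_0$ is removable. If $S(X_0)\neq0$, then $\Pi'/\Pi$ is holomorphic at $X_0$ by \eqref{eq:action}, as required.

Suppose that $S(X_0)=0$. We show that $\sup_j|f_j-1|\to0$. Then \eqref{eq:bounds} gives $\log|\Pi|=o(L)$, which again excludes a zero or a pole. If the supremum does not tend to $0$, choose a sequence $X\to X_0$ and indices $j=j(X)$ for which $f_j$ stays away from $1$. Passing to a subsequence, we may assume that each $X^j\rho_i\zeta$ converges in $\CC\cup\{\infty\}$. By \eqref{eq:factor}, the functions $y\mapsto f(X^j\zeta y)$ then converge, locally uniformly outside a finite set, to a nonzero rational function $\psi$. It is finite at $0$ and at $\infty$, and $\psi(1)\neq1$ by our choice of $\zeta$ and $j$. In the limit, \eqref{eq:wave} becomes
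$$\sum_sw_s\psi(X_0^sy)=1.$$
If $y_0$ were a pole of $\psi$ of smallest modulus, then only the term $s=-p$ would have a pole at $y=X_0^py_0$, which is impossible. So $\psi$ is constant, and thus $\psi=1$. This contradiction completes the proof.
\end{proof}

To exploit Proposition~\ref{pro:monomial}, we expand around $X=1$. Put
$$\theta=\zeta\frac{d}{d\zeta},\qquad\omega=\frac{\zeta}{(1+\zeta)^2}.$$
We write $\zeta=e^y$, so that $\theta=d/dy$, and $\int$ stands for the integral over $y\in\RR$. One easily checks that
\begin{equation}\label{eq:omega}
\theta^2\omega^n=n^2\omega^n-(4n^2+2n)\omega^{n+1},\qquad\int\omega^n=\frac{(n-1)!^2}{(2n-1)!}\qquad(n\geq1).
\end{equation}

\begin{lem}\label{lem:formal}
Let $M(\delta)=1+\sum_{n\geq1}\mu_n\delta^{2n}$ be a formal power series with $\mu_1\neq0$. There is a unique series $F=1+\sum_{n\geq1}G_n\delta^{2n}$, with $G_n\in\omega\CC[\omega]$ and $G_1=6\mu_1\omega$, such that
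\begin{equation}\label{eq:formal}
M(\delta\theta)(F-1)=M(\delta)(1-1/F).
\end{equation}
Define $J(\delta)=\sum_nJ_n\delta^{2n}=\int\log F$ term by term. For every $n\geq3$, the coefficient $J_n$ is a nonzero multiple of $\mu_n$ plus a function of $\mu_1,\ldots,\mu_{n-1}$.
\end{lem}

\begin{proof}
With $G=F-1$, equation \eqref{eq:formal} reads
$$\big(M(\delta\theta)-M(\delta)\big)G+M(\delta)\frac{G^2}{1+G}=0.$$
The coefficient of $\delta^4$ vanishes by the choice of $G_1$. For $n\geq2$, the coefficient of $\delta^{2n+2}$ gives
$$\mathcal LG_n=-6\mu_n(\theta^{2n}-1)\omega+R_n,\qquad\mathcal L=\theta^2-1+12\omega,$$
where $R_n$ depends only on $\mu_i$ and $G_i$ for $i<n$. By \eqref{eq:omega}, the right side lies in $\omega^2\CC[\omega]$, and
$$\mathcal L\omega^i=(i^2-1)\omega^i-2(2i-3)(i+2)\omega^{i+1}.$$
So $\mathcal L$ maps $\omega\CC[\omega]$ bijectively onto $\omega^2\CC[\omega]$. This proves existence and uniqueness. It also shows that $J_n$ equals $-6I_n\mu_n$ plus a function of $\mu_1,\ldots,\mu_{n-1}$, where
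$$I_n=\int\mathcal L^{-1}(\theta^{2n}-1)\omega.$$

We have $\mathcal L\omega=6\omega^2$, $\mathcal L(y\,\theta\omega)=2\omega-12\omega^2$ and $\mathcal L1=12\omega-1$. So the bounded function $\chi=12\omega+6y\,\theta\omega-1$ satisfies $\mathcal L\chi=1$. Put $b_n=\int(\theta^n\omega)^2$. Integration by parts gives
$$\int\omega\,\theta^{2n}\omega=(-1)^nb_n,\qquad\int y\,\theta\omega\cdot\theta^{2n}\omega=(-1)^n\big(n-\tfrac12\big)b_n.$$
Since $b_0=\frac16$ and $\int\omega=1$, we find that
$$I_n=\int\chi\,(\theta^{2n}-1)\omega=3(-1)^n(2n+3)b_n-\tfrac12.$$
This is negative for odd $n$. From \eqref{eq:omega}, one computes $b_2=\frac1{42}$ and $b_3=\frac1{30}$. Moreover, $b_n^2\leq b_{n-1}b_{n+1}$ by the Cauchy--Schwarz inequality. Hence $b_n\geq\frac1{30}$ for $n\geq3$, and $I_n>0$ for even $n\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}, {\rm (i)$\Rightarrow$(iii)}]
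By Corollary~\ref{cor:sym}, we can apply Lemma~\ref{lem:formal} to $M(\delta)=S(e^\delta)$, for which $\mu_1=\frac12\sum_sw_ss^2>0$. We embed $\RR(X)$ in $\CC((\delta))$ by $X=e^\delta$. Then \eqref{eq:formal} is precisely \eqref{eq:wave}. So $F=f(c\zeta)$ for some nonzero $c\in\CC((\delta))$. The function $\tilde r(\zeta)=r(c\zeta)$ satisfies $(e^{\delta\theta}-1)\log\tilde r=\log F$, and hence
\begin{equation}\label{eq:logr}
\log\tilde r=\Big(\frac1{\delta\theta}-\frac12+\frac{\delta\theta}{12}-\cdots\Big)\log F.
\end{equation}

Put $v=\zeta/(1+\zeta)$, so that $\omega=v(1-v)$ and $\theta=\omega\,d/dv$. The first term on the right of \eqref{eq:logr} is $\delta^{-1}\int_0^v\omega^{-1}\log F\,dv$. It lies in $\delta\,\CC[v][[\delta]]$ and equals $J/\delta$ at $v=1$. All other terms lie in $\delta\omega\,\CC[v][[\delta]]$ and vanish at $v=1$. So $\tilde r$ is an element of $\CC[v][[\delta]]$ whose value at $v=1$ is $\exp(J/\delta)$.

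On the other hand, $\tilde r$ is rational in $v$. Thus $A\tilde r=B$ for polynomials $A,B\in\CC[[\delta]][v]$ that are coprime over $\CC((\delta))$. We may set $v=1$ in this identity. Coprimality gives $A(1)\neq0$, and so
$$\exp(J/\delta)=\frac{B(1)}{A(1)}=r(\infty)=Ce^{\nu\delta}$$
by Proposition~\ref{pro:monomial}. It follows that $J_n=0$ for all $n\geq2$. By Lemma~\ref{lem:formal}, at most one series $M$ with given $\mu_1$ and $\mu_2$ has this property.

We now exhibit such a series. Let $H(x)=\sinh(x)/x$. Since $\log H(x)=x^2/6-x^4/180+\cdots$ and $\mu_1\neq0$, there are complex numbers $\alpha,\beta$ for which
$$M^*(\delta)=\frac{H(\alpha\delta)}{H(\beta\delta)}$$
agrees with $M$ up to the term $\delta^4$. Note that $\alpha^2-\beta^2=6\mu_1\neq0$. Define
$$\omega_\gamma=\frac{\zeta}{(1+e^{\gamma\delta}\zeta)(1+e^{-\gamma\delta}\zeta)}=\frac{H(\gamma\delta\theta)}{H(\gamma\delta)}\,\omega,\qquad
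F^*=\frac{\omega_\beta}{\omega_\alpha}=\frac{1+4\omega\sinh^2(\alpha\delta/2)}{1+4\omega\sinh^2(\beta\delta/2)},$$
where the second expression for $\omega_\gamma$ follows by comparing the coefficients of $\zeta^n$. With $\Delta=2\cosh\alpha\delta-2\cosh\beta\delta$, we have $F^*-1=\Delta\omega_\beta$ and $1-1/F^*=\Delta\omega_\alpha$. So for $M^*$ and $F^*$, both sides of \eqref{eq:formal} equal $\Delta H(\alpha\delta\theta)\omega/H(\beta\delta)$. Thus $F^*$ is the series that Lemma~\ref{lem:formal} associates with $M^*$. Since $\theta^2\log(1+\zeta)=\omega$, we have
$$\log F^*=\sum_{n\geq1}\frac{2(\alpha^{2n}-\beta^{2n})\delta^{2n}}{(2n)!}\,\theta^{2n-2}\omega,$$
and therefore $\int\log F^*=(\alpha^2-\beta^2)\delta^2$. We conclude that $M=M^*$, that is,
$$S(e^\delta)\,H(\beta\delta)=H(\alpha\delta).$$

This is an identity between entire functions. If $\beta=0$, then $\alpha\neq0$ and $\alpha\delta S(e^\delta)=\sinh\alpha\delta$, contrary to the linear independence of the functions $\delta^ie^{\gamma\delta}$. So $\beta\neq0$. Setting $\delta=\pi\mathrm{i}/\beta$ shows that $\alpha=\pm n\beta$ for a positive integer $n$, and $n\geq2$ because $\alpha^2\neq\beta^2$. Hence
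$$S(e^\delta)=\frac{\sinh n\beta\delta}{n\sinh\beta\delta}=\frac1n\sum_{i=0}^{n-1}e^{(n-1-2i)\beta\delta}.$$
Thus $\cS$ is a symmetric arithmetic progression, and all weights are equal. Since the steps have greatest common divisor $1$, this is statement (iii).
\end{proof}

Finally, we record the special case of unweighted restrictions that do not depend on the direction of an edge.

\begin{cor}
Let $\mathcal D$ be a finite set of nonnegative integers with greatest common divisor $1$ and maximum $p$, and let $k\geq p$. Count plane trees with positive labels, in which the absolute difference of adjacent labels always lies in $\mathcal D$, by their size and by the number of vertices labelled $1,\ldots,k$. If $\mathcal D=\{0,1,\ldots,p\}$ or $\mathcal D=\{1,3,\ldots,p\}$, the generating function is algebraic for every root label. Otherwise, there is a root label for which it is not D-finite.
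\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:class} to $\cS=\mathcal D\cup(-\mathcal D)$ with all weights equal to $1$.
\end{proof}

For example, the differences $\{0,1,2\}$ and $\{1,3\}$ lead to algebraic series, while $\{1,2\}$ and $\{0,1,3\}$ do not.

\end{document}
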